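\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RZ}{\mathcal R^Z}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Variable curvature bounds on time-varying manifolds]{Diffusion Semigroups on Time-Varying Manifolds: the Sharp Growth Condition for Variable Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_t=\Delta_t+Z_t$ on a manifold with complete metrics $g_t$, and let $K$ be a continuous lower bound for ${\rm Ric}_t-\nabla^tZ_t-\frac12\partial_tg_t$. We prove the gradient, Poincar\'e and log-Sobolev inequalities weighted by $\exp(-\int K)$ whenever $K_t\le k(\rho_t)$, where $\rho_t$ is the distance to a point and $k$ is non-decreasing with $\int^\infty dv/(vk(v))=\infty$. Nothing is assumed about the negative part of $K$, the growth of the drift, or the life time. The integral condition is optimal. For every $k$ violating it we construct non-explosive counterexamples to the gradient inequality, one with a fixed metric and one with $Z=0$.
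\end{abstract}

\maketitle

\textit{Key words: $L_t$-diffusion process, geometric flow, variable curvature bound, derivative formula, gradient inequality, Osgood condition}

\medskip
\textit{MSC 2020: 60J60, 58J65, 58J35.}

\section{Introduction}

This article asks when a pointwise lower curvature bound controls the gradient of a diffusion semigroup. Let $M$ be a connected $d$-dimensional manifold without boundary. Let $(g_t)_{t\in[0,T_c)}$ be complete Riemannian metrics and $(Z_t)_{t\in[0,T_c)}$ vector fields on $M$, both $C^1$ in time and smooth in space. Put $L_t=\Delta_t+Z_t$ and
\[
\RZ_t(X,Y)={\rm Ric}_t(X,Y)-\langle\nabla^t_XZ_t,Y\rangle_t-\tfrac12\partial_tg_t(X,Y).
\]
Let $X_t$ be the $L_t$-diffusion process, $P_{s,t}$ its semigroup, and $\rho_t$ the $g_t$-distance to a fixed point. For $K\in C([0,T_c)\times M)$, one expects the curvature condition
\begin{equation}\label{CV}
\RZ_t\ge K_t,\qquad t\in[0,T_c),
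\end{equation}
to imply
\begin{equation}\label{GE}
|\nabla^sP_{s,t}f|_s(x)\le\E^{(s,x)}\Big\{|\nabla^tf|_t(X_t)\,e^{-\int_s^tK(r,X_r)dr}\Big\}.
\end{equation}
We show that this is false for general $K$, even without explosion, and we determine exactly which growth of $K$ can be allowed.

For a fixed metric and constant $K$ the subject goes back to the Bakry--\'Emery theory, see \cite{Ba}. For variable $K$, F.-Y. Wang \cite[Theorem 2.3.1]{W} proved the equivalence of \eqref{CV} and \eqref{GE} when $K^-=o(\rho^2)$, under growth conditions on the Ricci curvature and the drift. The recent paper \cite{SW} works under conditions of the same kind. Exponential moment conditions of order $2+\eps$ are used in \cite{WW,CT}, and criteria based on the derivative flow are due to X.-M. Li \cite{Li}. Global assumptions can also be avoided by passing to different, localized inequalities \cite{ATW}, \cite[Section 3]{WW}. For gradient drifts one can use self-adjointness \cite{DT,BG}. In this way M. Braun and B. G\"uneysu \cite{BG} obtained non-explosion and the Bismut formula from $\sup_x\E^x\exp(\int_0^tK^-)<\infty$, and they raised the question of non-gradient drifts \cite[Section 1.3]{BG}.

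For time-dependent metrics, the diffusion was constructed in \cite{ACT}, its non-explosion was studied in \cite{KP}, and the Ricci flow was characterized on path space in \cite{HN}. Our starting point is a theorem of L.-J. Cheng \cite[Theorem 3.6]{C}, which makes \eqref{CV} equivalent to three families of semigroup inequalities. It assumes non-explosion and $K_t^-=o(\rho_t^2)$. It also assumes either $\RZ_t\ge-C(t)$, or ${\rm Ric}_t\ge-C(t)(1+\rho_t^2)$ together with $(\partial_t+Z_t)\rho_t\le C(t)(1+\rho_t)$.

The paper is organized as follows. Section 2 collects local facts about $L_t$-diffusions.

In Section 3 we derive the three families from \eqref{CV} without any of these hypotheses. Call $k:[0,\infty)\to(0,\infty)$ a \emph{gauge} if it is continuous and non-decreasing. All we need is an Osgood condition on the \emph{positive} part of $K$:
\begin{itemize}
\item[(O)] for each $T<T_c$ there is a gauge $k$ with $K_t\le k(\rho_t)$ for $t\le T$ and $\displaystyle\int_1^\infty\frac{dv}{v\,k(v)}=\infty$.
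\end{itemize}
It holds, for example, whenever $K$ is bounded above or $K_t\le C\log(2+\rho_t)$. The result is Theorem \ref{main}, which contains \cite[Theorem 3.6]{C}. We also extend the non-explosion criterion and the Bismut formula of \cite{BG} to arbitrary drifts and evolving metrics. The proof truncates on path space, a device taken from \cite{CW,WW}. The new point is to truncate along a tube whose radius solves $a'=-ak(a)$. The error is then controlled by the same weight that appears in \eqref{GE}.

In Section 4 we prove that (O) is optimal. Together, Theorems \ref{main} and \ref{sharp} say:
\begin{quote}
\emph{For a gauge $k$, condition \eqref{CV} implies \eqref{GE} for all non-explosive $(M,g_t,Z_t)$ and all $K_t\le k(\rho_t)$ if and only if $\int_1^\infty dv/(vk(v))=\infty$.}
\end{quote}
The same threshold applies if only time-independent operators are considered, or only the case $Z=0$.

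Finally, some conventions. As in \cite{C}, $C^1_0(M)$ consists of the $C^1$ functions with compact support, and $C^1_c(M)$ of those that are constant outside a compact set. We write $w_t=w(t,\cdot)$, and $|\nabla f|$ for $|\nabla^tf|_t$ when the time is clear. A domain is a connected, relatively compact open set, and $\tau_D$ is the exit time from $D$. Positive constants $c,C$ may change from line to line.

\section{Preliminaries}

Let $u_t$ be the horizontal $L_t$-diffusion of \cite[Section 2]{C}, driven by a Brownian motion $B$ with its natural filtration. Thus $dX_t=\sqrt2\,u_t\circ dB_t+Z_t(X_t)dt$ up to the life time $\zeta$. From time $\zeta$ on, $X$ stays at the point $\infty$ of the one-point compactification. For continuous $V$ set
\[
P^V_{s,t}f(x)=\E^{(s,x)}\Big\{f(X_t)\,e^{-\int_s^tV(r,X_r)dr};\ t<\zeta\Big\},\qquad P_{s,t}=P^0_{s,t}.
\]
On non-negative functions the value $+\infty$ is allowed, and $P^V_{s,r}P^V_{r,t}=P^V_{s,t}$. For $f\in C^1_c(M)$ let $f(\infty)$ be its value outside a compact set (zero if $M$ is compact), and put
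\[
\bar P_{s,t}f(x)=\E^{(s,x)}f(X_t)=f(\infty)+P_{s,t}(f-f(\infty))(x).
\]
If there is no explosion, then $\bar P_{s,t}=P_{s,t}$.

By a \emph{solution} we mean a classical solution of $(\partial_r+L_r)w=0$. We use the positivity of the transition density and the following standard local facts, see \cite{Fr,AS}. Here $D$ is a domain, $A\subset D$ is compact, $t\le T<T_c$, and $C$ depends on $A$, $D$ and $T$.
\begin{itemize}
\item[(P1)] If $\Theta$ is bounded and Borel and $\sigma=t\wedge\tau_D$, then $(r,y)\mapsto\E^{(r,y)}\Theta(\sigma,X_\sigma)$ is a solution on $[0,t)\times D$. Solutions on $[s,t)\times D$ satisfy $|\nabla w_s|\le C(t-s)^{-1/2}\sup|w|$ on $A$. If they converge boundedly and pointwise, their gradients converge. For $f\in C_0^1(M)$, $\nabla^rP_{r,t}f$ is continuous on $[0,t]\times M$.
\item[(P2)] (Harnack inequality.) A non-negative solution on $[r,t)\times D$ satisfies $w(r',y')\le e^{C/(r'-r)}w(r,y)$ for $y,y'\in A$ and $r<r'\le(r+t)/2$.
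\end{itemize}

\begin{lemma}\label{gauss}
Let $A\subset M$ be compact and $0<t<T_c$.
\begin{itemize}
\item[(a)] If $U\ne\emptyset$ is open and $V$ is continuous, there is $C$ such that $P^V_{r,t}1_U\ge e^{-C/(t-r)}$ on $A$ for all $r<t$.
\item[(b)] If $D\supset A$ is open and relatively compact, there is $c$ such that $\PP^{(r,y)}(\tau_D\le r+\delta)\le e^{-c/\delta}$ for all small $\delta$, all $y\in A$ and all $r\le t-\delta$.
\item[(c)] For every $\Lambda>0$ there is a relatively compact open set $D\supset A$ such that $\PP^{(r,y)}(\tau_D\le t)\le e^{-\Lambda/(t-r)}$ for all $y\in A$ and all $r<t$ close to $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $y_0\in U$ and a domain $D\supset A\cup\{y_0\}$. The positive solution $w(r,y)=\PP^{(r,y)}(X_t\in U,\ t<\tau_D)$ satisfies $w(r,y_0)\to1$ as $r\uparrow t$, so $\inf_rw(r,y_0)>0$. Apply (P2) with $r'=(r+t)/2$, and note that $V$ is bounded on $[0,t]\times D$.

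(b) Apply the exponential martingale inequality to the martingale part of $\varrho(X)$, where $\varrho$ is smooth, equal to $0$ on $A$ and equal to $1$ off $D$.

(c) By completeness there is a smooth $\varrho$ with compact sublevel sets, $|\nabla^t\varrho|_t\le1$, and $\varrho\le0$ on $A$. Let $D=\{\varrho<a\}$. For $r$ close to $t$ we have $|\nabla\varrho|^2\le2$ and $(t-r)|L\varrho|\le a/2$ on $[r,t]\times D$. The same inequality gives the bound $\exp(-a^2/(32(t-r)))$. Take $a^2=32\Lambda$.
\end{proof}

Let $Q_{s,t}$ solve $\frac d{dt}\langle Q_{s,t}a,b\rangle=-\RZ_t(u_tQ_{s,t}a,u_tb)$ with $Q_{s,s}=I$, and let $W_{s,t}=u_tQ_{s,t}u_s^{-1}$ be the damped parallel transport. Then $W_{s,t}=W_{r,t}W_{s,r}$, and \eqref{CV} gives
\begin{equation}\label{W}
\|W_{s,t}\|\le e^{-\int_s^tK(r,X_r)dr}.
\end{equation}
By the proof of \cite[Theorem 3.1]{C},
\begin{equation}\label{locmart}
dw_r\circ W_{s,r}\ \text{ is a local martingale in $r$, for every solution $w$.}
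\end{equation}
Here $d$ is the differential in space.

The function $\rho$ is continuous and the sets $\{(t,x):t\le T,\ \rho_t(x)\le R\}$ are compact. Indeed, for $t'$ near $t$, the metric $g_{t'}$ is uniformly close to $g_t$ on the compact set $\{\rho_t\le2R\}$.

A neighbourhood of any compact subset of $M$ embeds in a closed manifold $N$, the double of a larger smooth domain. A partition of unity extends $g_t$ and $Z_t$ from a smaller neighbourhood to $N$. We call $N$ a \emph{closed model}. The processes $X$ and $W$ on $M$ and on $N$ coincide until they leave that neighbourhood.

The next formula is well known for smooth $F$, see \cite[Lemma 4.2.3]{W} and \cite{HN}.

\begin{lemma}\label{cyl}
On a closed manifold $N$, let $s<t_1<\dots<t_n$, let $F$ be Lipschitz on $N^n$, and let $v(x)=\E^{(s,x)}F(X_{t_1},\dots,X_{t_n})$. Then, with $d_i$ the differential in the $i$-th variable,
\[
dv_x=\sum_{i=1}^n\E^{(s,x)}\{d_iF\circ W_{s,t_i}\}.
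\]
\end{lemma}

\begin{proof}
Let $F$ be smooth. For $n=1$, the local martingale \eqref{locmart} with $w_r=P_{r,t_1}F$ is bounded, which gives the claim. For $n>1$, apply the induction hypothesis to $P_{t_{n-1},t_n}[F(x_1,\dots,x_{n-1},\cdot)](x_{n-1})$, and use the case $n=1$ and the Markov property.

A Lipschitz $F$ is a uniform limit of smooth functions whose differentials converge boundedly almost everywhere. Since $(X_{t_1},\dots,X_{t_n})$ has a density, the right side passes to the limit. So does the left side, by (P1).
\end{proof}

\section{Derivative formulas and their applications}

\subsection{Derivative formulas}

\begin{theorem}\label{der}
Assume \eqref{CV} and {\rm(O)}. Let $s<t$ and $x\in M$, and let $f$ be bounded and locally Lipschitz. If
\[
P^K_{s,t}|f|(x)<\infty\quad\text{and}\quad\E^{(s,x)}\{|df\circ W_{s,t}|;\ t<\zeta\}<\infty,
\]
then
\[
d(P_{s,t}f)_x=\E^{(s,x)}\{df\circ W_{s,t};\ t<\zeta\}.
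\]
\end{theorem}

\begin{proof}
(a) \emph{The tube.} Let $k$ be the gauge in (O) for $T=t$. For $R\ge1$ define $a(r)\ge R$, $r\in[s,t]$, by
\[
\int_R^{a(r)}\frac{dv}{v\,k(v)}=t-r.
\]
Condition (O) ensures that $a(r)$ is finite. We have $a'=-ak(a)$, so $\int_r^tk(a(r'))dr'=\log(a(r)/R)$. Let $G$ be the event that $t<\zeta$ and $\rho_r(X_r)\le a(r)$ for all $r\in[s,t]$. On $G$ we have $K(r,X_r)\le k(a(r))$, and \eqref{W} yields
\begin{equation}\label{key}
\frac{\|W_{s,r}\|}{a(r)}\le\frac{e^{\int_r^tK}}{a(r)}\,e^{-\int_s^tK}\le\frac1R\,e^{-\int_s^tK},\qquad r\in[s,t].
\end{equation}

(b) \emph{Truncation.} Put $\ell_r=\min\{\rho_r/a(r),2\}$, with $\ell_r(\infty)=2$, and $\chi(v)=\min\{1,(2-2v)^+\}$. With $t_i=s+i(t-s)/n$ define
\[
\Theta_{R,n}=\chi\Big(\max_{1\le i\le n}\ell_{t_i}(X_{t_i})\Big),\qquad\Theta_R=\chi\Big(\sup_{s\le r\le t}\ell_r(X_r)\Big).
\]
Take a closed model $N$ for the compact set $\bigcup_{r\in[s,t]}\{\rho_r\le2a(r)\}$, and extend $\ell_r$ to $N$ by the value $2$. On $N$ let
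\[
v_{R,n}=\E^{(s,\cdot)}\{f(X_t)\Theta_{R,n}\},\qquad v_R=\E^{(s,\cdot)}\{f(X_t)\Theta_R\}.
\]
Since $\Theta_R$ vanishes off $G$, the value of $v_R$ near $x$ is the same on $M$ and on $N$ for large $R$.

The function $f(x_n)\chi(\max_i\ell_{t_i}(x_i))$ is Lipschitz on $N^n$. The differential of its second factor vanishes almost everywhere on $\{\max_i\ell_{t_i}\ge1\}$. At almost every other point it is either zero or $-2\,d\ell_{t_j}(x_j)$ for a single index $j$. Also $|\nabla\ell_r|\le1/a(r)$. Hence Lemma \ref{cyl} gives
\[
\big|d(v_{R,n})_x-\E\{\Theta_{R,n}\,df\circ W_{s,t}\}\big|\le2\,\E\Big\{|f|(X_t)\max_i\frac{\|W_{s,t_i}\|}{a(t_i)};\ \max_i\ell_{t_i}(X_{t_i})<1\Big\}.
\]

(c) \emph{Passing to the limit.} Fix a domain $D\ni x$ and $s'\in(s,t)$. For large $R$ we have $\ell<1/2$ on $[s,s']\times\bar D$. So the part of a path spent in this cylinder does not affect $\Theta_{R,n}$ or $\Theta_R$. Define $v_{R,n}$ and $v_R$ also for starting times $r\in(s,s')$, using only the times after $r$. By the strong Markov property they are uniformly bounded solutions in the cylinder. They satisfy $v_{R,n}\to v_R$ as $n\to\infty$, and $v_R\to P_{\cdot,t}f$ as $R\to\infty$, because $\Theta_R\to1_{\{t<\zeta\}}$. By (P1), their differentials at $(s,x)$ converge too.

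On $N$ the process $W$ is bounded. Letting $n\to\infty$ in (b) and using \eqref{key}, we get
\[
\big|d(v_R)_x-\E\{\Theta_R\,df\circ W_{s,t}\}\big|\le2\,\E\Big\{|f|(X_t)\sup_r\frac{\|W_{s,r}\|}{a(r)};\ G\Big\}\le\frac2R\,P^K_{s,t}|f|(x).
\]
Every term here may be computed on $M$. Let $R\to\infty$ and use dominated convergence.
\end{proof}

The function $-K^-$ always satisfies (O). This gives the following corollary. For a fixed metric, a gradient drift and a bound uniform in $x$, it is \cite[Theorem 1.1(i),(ii)]{BG}.

\begin{corollary}\label{bismut}
Assume \eqref{CV}, and suppose that $P^{-K^-}_{s,t}1(x)<\infty$ for one triple $s<t$, $x\in M$. Then $\zeta>t$ almost surely for every starting point in $[s,t)\times M$. Moreover, for bounded Borel $f$ and $v\in T_xM$,
\[
d(P_{s,t}f)(v)=\frac1{\sqrt2\,(t-s)}\,\E^{(s,x)}\Big\{f(X_t)\int_s^t\langle W_{s,r}v,u_r\,dB_r\rangle_r\Big\}.
\]
\end{corollary}

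\begin{proof}
For each $r\in(s,t)$ the function $P^{-K^-}_{r,t}1$ is finite almost everywhere. Theorem \ref{der}, applied with $-K^-$, shows that $P_{r,t}1$ is constant in space. Being a solution, it is also constant in $r$, and it tends to $1$ as $r\uparrow t$. This proves the first claim, the case $r=s$ following by continuity.

Now $\sup_r\|W_{s,r}\|$ is integrable. By the Burkholder--Davis--Gundy inequality so is $\sup_r|I_r|$, where $I_r$ is the stochastic integral in the statement, taken over $[s,r]$. Let $f\in C_0^\infty(M)$, $w_r=P_{r,t}f$ and $n_r=dw_r(W_{s,r}v)$. By Theorem \ref{der}, $n_r=\E\{df(W_{s,t}v)\mid\mathscr F_r\}$ almost surely for each $r$. So the local martingale $w_r(X_r)I_r-\sqrt2\int_s^rn_{r'}dr'$ is dominated by an integrable variable. Taking expectations gives $\E\{f(X_t)I_t\}=\sqrt2(t-s)n_s$. The monotone class theorem and (P1) extend this to bounded Borel $f$.
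\end{proof}

\subsection{Equivalent semigroup inequalities}

Let $\Phi_q(v)=v^q/(q(q-1))$ for $q\in(1,2]$, and $\Phi_1(v)=v\log v$. Put
\[
\Ent^q_{s,t}(f)=\bar P_{s,t}\Phi_q(f)-\Phi_q(\bar P_{s,t}f),\qquad\Var_{s,t}(f)=\bar P_{s,t}f^2-(\bar P_{s,t}f)^2.
\]
As an alternative to (O) we also allow
\begin{itemize}
\item[(E)] $P^{-K^-}_{s,t}1(x)<\infty$ for all $s<t$ and $x\in M$.
\end{itemize}

\begin{theorem}\label{main}
Let $K\in C([0,T_c)\times M)$, $p\ge1$ and $q=p\wedge2$. Consider the following statements, in which $0\le s<t<T_c$ are arbitrary and $1/\infty=0$.
\begin{itemize}
\item[(i)] The curvature condition \eqref{CV} holds.
\item[(ii)] For $f\in C^1_c(M)$, \ $|\nabla^s\bar P_{s,t}f|_s^p\le P^{pK}_{s,t}|\nabla^tf|_t^p$.
\item[(iii)] For positive $f\in C^1_c(M)$,
\[
\frac{q^2}4\Ent^q_{s,t}(f^{2/q})\le\int_s^tP_{s,u}P^{2K}_{u,t}|\nabla^tf|_t^2\,du.
\]
\item[(iv)] For positive $f\in C^1_c(M)$,
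\[
|\nabla^s\bar P_{s,t}f|_s^2\int_s^t\frac{du}{P^{2K}_{s,u}(\bar P_{u,t}f)^{2-q}}\le\Ent^q_{s,t}(f).
\]
\end{itemize}

{\rm(1)} If $K$ satisfies {\rm(O)} or {\rm(E)}, then {\rm(i)} implies {\rm(ii)}, {\rm(iii)} and {\rm(iv)}.

{\rm(2)} Conversely, let $K$ be arbitrary, $s_0<t_1<T_c$, and $U\ne\emptyset$ open. Associate with {\rm(ii)}, {\rm(iii)}, {\rm(iv)} respectively the functions
\[
h_2(s,\cdot)=P^{pK}_{s,t_1}1_U,\qquad h_3(s,\cdot)=\int_s^{t_1}P_{s,u}P^{2K}_{u,t_1}1_U\,du,\qquad h_4(s,\cdot)=\int_s^{t_1}P^{2K}_{s,u}1\,du.
\]
If one of the three statements holds, and its function is finite at a single point $(s_0,x_0)$, then $\RZ\ge K$ on $[s_0,t_1]\times M$.
\end{theorem}

\begin{remark}
Statements (ii)--(iv) are those of \cite[Theorem 3.6]{C}. Under the hypotheses of that theorem, $\exp\int_s^tK^-$ has finite moments of all orders, as noted at the start of its proof. So (E) holds and $h_2,h_3,h_4$ are finite, and Theorem \ref{main} contains it.

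For (ii) and (iii), the hypothesis in (2) says only that the right-hand side is finite for one non-constant $f$. A finiteness hypothesis cannot be avoided. Take $L=\Delta$ on $\mathbb R^d$ and $K=1-|x|^3$. With probability at least $e^{-Cn^2}$, the process spends half of $[s,t]$ outside the ball of radius $n$ and ends in $U$. Hence $P^{pK}_{s,t}1_U=\infty$, and (ii)--(iv) hold trivially although (i) fails.
\end{remark}

For positive $h\in C^1_c(M)$ and $w_u=\bar P_{u,t}h$, the martingale $w_u(X_u)=\E\{h(X_t)\mid\mathscr F_u\}$ stays between two positive constants. It is continuous, since the filtration is Brownian, and it is constant after $\zeta$. So It\^o's formula gives
\begin{equation}\label{ent}
\Ent^q_{s,t}(h)=\int_s^tP_{s,u}\big(w_u^{q-2}|\nabla w_u|^2\big)\,du.
\end{equation}
Also, applying (iii) or (iv) to $1+\eps f$ and letting $\eps\to0$ gives, respectively, for all $f\in C_0^1(M)$,
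\begin{gather}
\tfrac12\Var_{s,t}(f)\le\int_s^tP_{s,u}P^{2K}_{u,t}|\nabla f|^2\,du,\label{poi}\\
|\nabla P_{s,t}f|^2\int_s^t\frac{du}{P^{2K}_{s,u}1}\le\tfrac12\Var_{s,t}(f).\label{rpoi}
\end{gather}

\begin{proof}[Proof of Theorem \ref{main}(1)]
(a) \emph{{\rm(i)} implies {\rm(ii)}.} By Jensen's inequality we may take $p=1$. We may also take $f\in C_0^1(M)$ non-constant. Under (E) the claim follows from Theorem \ref{der}, applied with $-K^-$, and \eqref{W}.

Assume (O). Put $w_r=P_{r,t}f$ and $\phi_r=P^K_{r,t}|\nabla f|$, and suppose $\phi_s(x)<\infty$. We do not know that $P^K_{s,t}|f|(x)$ is finite, so we apply Theorem \ref{der} at a slightly earlier time.

Let $A$ be a compact neighbourhood of $\operatorname{supp}f$. By Lemma \ref{gauss}(a),
\begin{equation}\label{low}
\phi_r\ge e^{-C_0/(t-r)}\quad\text{on }A
\end{equation}
for some $C_0$. Take $D$ from Lemma \ref{gauss}(c) with $\Lambda=C_0+1$. Start the local martingale \eqref{locmart} at time $r$ in $A$ and stop it at $t\wedge\tau_D$. It is then bounded, and \eqref{W} gives, for $r$ close to $t$,
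\[
|\nabla w_r|\le\phi_r+Ce^{-\Lambda/(t-r)}\le(1+\eps_r)\phi_r\quad\text{on }A,
\]
where $\eps_r\to0$ as $r\uparrow t$.

A path from $M\setminus A$ to $\operatorname{supp}f$ must hit $\partial A$ and then leave a fixed neighbourhood of $\partial A$. By Lemma \ref{gauss}(b), $\eta_r:=\sup_{M\setminus A}|w_r|\to0$ as $r\uparrow t$ (we put $\eta_r=0$ if $A=M$). The function
\[
f_r=\operatorname{sgn}(w_r)\,(|w_r|-\eta_r)^+
\]
is Lipschitz and supported in $A$. It satisfies $|\nabla f_r|\le(1+\eps_r)\phi_r$ almost everywhere, and $|f_r|\le C_r\phi_r$ by \eqref{low}. Since $P^K_{s,r}\phi_r(x)=\phi_s(x)<\infty$, Theorem \ref{der} applies to $f_r$ on $[s,r]$ and gives
\[
|\nabla P_{s,r}f_r|(x)\le(1+\eps_r)\phi_s(x).
\]
The solution $P_{\cdot,r}f_r-w$ is bounded by $\eta_r$. Letting $r\uparrow t$ and using (P1), we obtain (ii).

The next two steps are the usual interpolation argument, as in \cite{Ba,W,C}.

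(b) \emph{{\rm(i)} implies {\rm(iii)}.} Let $h=f^{2/q}$ and $w_u=\bar P_{u,t}h$. Then $|\nabla h|=\frac2qh^{1-q/2}|\nabla f|$. By (a) and the Cauchy--Schwarz and Jensen inequalities,
\[
|\nabla w_u|^2\le\frac4{q^2}\,\bar P_{u,t}(h^{2-q})\,P^{2K}_{u,t}|\nabla f|^2\le\frac4{q^2}\,w_u^{2-q}\,P^{2K}_{u,t}|\nabla f|^2.
\]
Insert this in \eqref{ent}.

(c) \emph{{\rm(i)} implies {\rm(iv)}.} Let $w_u=\bar P_{u,t}f$ and
\[
\alpha(u)=P^{2K}_{s,u}w_u^{2-q}(x),\qquad\beta(u)=P_{s,u}\big(w_u^{q-2}|\nabla w_u|^2\big)(x).
\]
Suppose both are finite. Since $\inf w_u>0$, the Cauchy--Schwarz inequality gives $P^K_{s,u}1(x)<\infty$. It also gives $(P^K_{s,u}|\nabla w_u|(x))^2\le\alpha(u)\beta(u)$. So Theorem \ref{der} applies to $w_u-f(\infty)$ on $[s,u]$, with $K$ under (O) and with $-K^-$ under (E). Together with \eqref{W} it gives
\[
|\nabla w_s|^2(x)/\alpha(u)\le\beta(u).
\]
This is trivially true if $\alpha(u)$ or $\beta(u)$ is infinite. Integrate in $u$ and use \eqref{ent}.
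\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
(a) \emph{If $h_j(s_0,x_0)<\infty$, then $h_j$ is locally bounded on $(s_0,t_1)\times M$.} Let $D\ni x_0$ be a domain and $t_2\in(s_0,t_1)$. Put $\sigma=t_2\wedge\tau_D$ and $\tilde h(s,x)=\E^{(s,x)}h_j(\sigma,X_\sigma)$. The strong Markov property gives $c\tilde h\le h_j$ on $[s_0,t_2)\times D$. Thus $\tilde h$ is an increasing limit of non-negative solutions and is finite at $(s_0,x_0)$. By repeated use of (P2), it is locally bounded on $(s_0,t_2)\times D$.

For $j=2,4$ the strong Markov property also gives $h_j\le C(\tilde h+1)$, which proves the claim. For $j=3$ it gives
\[
h_3(s,x)=\tilde h(s,x)+\E^{(s,x)}\int_s^\sigma P^{2K}_{u,t_1}1_U(X_u)\,du.
\]
Since $h_3(s_0,x_0)<\infty$, the function $P^{2K}_{u,t_1}1_U$ is finite almost everywhere on $(s_0,t_1)\times M$. By the case $j=2$ it is locally bounded there, and the claim follows.

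(b) \emph{Localization.} Fix $(s,x)\in(s_0,t_1)\times M$, a unit vector $v\in T_xM$ and a domain $D\ni x$. Take $f\in C_0^\infty(D)$ with $\nabla^sf(x)=v$ and ${\rm Hess}^s_f(x)=0$. Let $t=s+\delta$ with $\delta\downarrow0$, and write $\kappa=K(s,x)$.

By Lemma \ref{gauss}(a), $|\nabla f|^p\le CP^{pK}_{t,t_1}1_U$ and $|\nabla f|^2\le CP^{2K}_{t,t_1}1_U$. Consider the $j$-th quantity below, evaluated at $x$. By (a) and the strong Markov property at $\tau_D$, the event $\{\tau_D\le t\}$ contributes at most $C\,\PP(\tau_D\le t)\le Ce^{-c/\delta}$ to it. On the complementary event $K$ is bounded, and we can expand the exponential. This gives
\begin{align*}
j=2:&\qquad P^{pK}_{s,t}|\nabla f|^p=P_{s,t}|\nabla f|^p-p\kappa\delta+o(\delta),\\
j=3:&\qquad\int_s^tP_{s,u}P^{2K}_{u,t}|\nabla f|^2du=\delta P_{s,t}|\nabla f|^2-\kappa\delta^2+o(\delta^2),\\
j=4:&\qquad\int_s^tP^{2K}_{s,u}1\,du=\delta-\kappa\delta^2+o(\delta^2).
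\end{align*}

(c) \emph{Conclusion.} Write $\mathcal R=\RZ_s(v,v)$. By \cite[Lemma 3.8]{C}, on a closed model for $\bar D$ we have at $x$
\begin{gather*}
P_{s,t}|\nabla f|^p-|\nabla P_{s,t}f|^p=p\mathcal R\delta+o(\delta),\\
\tfrac12\Var_{s,t}(f)=\delta P_{s,t}|\nabla f|^2-\mathcal R\delta^2+o(\delta^2)=\delta|\nabla P_{s,t}f|^2+\mathcal R\delta^2+o(\delta^2).
\end{gather*}
By Lemma \ref{gauss}(b) and (P1), passing from the model to $M$ changes each term by $O(e^{-c/\delta})$. So (ii) gives $\mathcal R\ge\kappa$, and so does \eqref{poi}. For $j=4$, the Cauchy--Schwarz inequality gives $\int_s^tdu/P^{2K}_{s,u}1\ge\delta+\kappa\delta^2+o(\delta^2)$, and \eqref{rpoi} again gives $\mathcal R\ge\kappa$. The times $s_0$ and $t_1$ follow by continuity.
\end{proof}

\section{Sharpness of the growth condition}

\begin{theorem}\label{sharp}
Let $k$ be a gauge with $\int_1^\infty dv/(vk(v))<\infty$. Each of the following classes contains a smooth, complete, non-explosive example with $T_c=\infty$ and a smooth $K$ such that \eqref{CV} holds, $K_t\le k(\rho_t)$, and Theorem \ref{main}{\rm(ii)} fails for every $p\ge1$:
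\begin{itemize}
\item[(1)] $g$ and $Z$ are independent of $t$, and $d\ge2$ is prescribed;
\item[(2)] $Z=0$, $d=2$, and all $g_t$ are conformal to one flat metric.
\end{itemize}
In the first example Theorem \ref{main}{\rm(iii)} also fails for every $p\ge1$.
\end{theorem}

\begin{remark}
Both examples are conformal, near one end, to a flat cone of angle $4\pi$ whose vertex has been moved to infinity (times a torus if $d>2$). A. Thalmaier \cite{Th} showed that gradient estimates can fail on flat manifolds that are stochastically complete but not geodesically complete. The first example uses the drift $z^3$. For such drifts in the Euclidean plane, non-explosion is due to D. Herzog and J. Mattingly \cite{HM}, and the lack of strong completeness to M. Leimbach and M. Scheutzow \cite{LS}. The second example uses the corrector method of periodic averaging. Rapidly oscillating coefficients were used in \cite{LiS} to destroy strong completeness. We make no claim about the optimality of (O) for statement (iv).
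\end{remark}

Replacing $(g_t,Z_t)$ by $(\Lambda g_{t/\Lambda},\Lambda^{-1}Z_{t/\Lambda})$ with $\Lambda\ge1$ rescales time, divides $K$ by $\Lambda$ and increases distances. So it is enough to achieve $K_t\le Ck(\rho_t)$, and we may assume $k\ge1$. We shall also use the following consequence of It\^o's formula and Fatou's lemma. If $F$ is smooth and positive, then
\begin{equation}\label{super}
(\partial_r+L_r-pK)F\le CF\ \text{ on }[s,t]\times M\quad\Longrightarrow\quad P^{pK}_{s,t}F_t\le e^{C(t-s)}F_s.
\end{equation}

\subsection{A fixed metric with a drift}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Write $P_t=P_{0,t}$. Steps (a)--(c) treat $d=2$.

(a) \emph{Construction.} Let $k_0(v)=\min\{k(v),1+v\}$ for $v\ge0$, and $k_0(v)=1$ for $v<0$. Let $k_1$ be the convolution of $k_0$ with a smooth probability density supported in $[0,1]$. Put $b(v)=1+\int_0^vk_1$. Then $b(v)\ge1+v$, and
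\[
0<b'\le\min\{k,b\},\qquad0\le b''\le Cb.
\]
For $v\ge4$ we have $b(v)\ge\frac v2k_0(v/4)$, so
\[
\gamma(v):=\int_v^\infty\frac{dv'}{b(v')}<\infty.
\]
From $b'\le b$ we get $b\gamma\ge1$.

Let $M=\mathbb C$. For $|z|\ge r_1:=(2\gamma(1))^{-1/2}$ define $\rho\ge1$ and $\lambda$ by
\[
\gamma(\rho)=\frac1{2|z|^2},\qquad\lambda=\frac{d\rho}{d|z|}=\frac{b(\rho)}{|z|^3}.
\]
Extend $\lambda$ to a smooth positive radial function with $\int_0^{r_1}\lambda=1$, and let $g=\lambda^2|dz|^2$. This metric is complete, and $\rho$ is the distance to $0$. For $\rho>1$ we have $g=d\rho^2+h^2d\theta^2$ with $h=2b\gamma$. There the quantity
\[
\Delta\rho=\frac{h'}h=\frac{b'}b-\frac1{b\gamma}
\]
is bounded, and so is the Gauss curvature
\[
\kappa=-\Delta\log b(\rho)=\frac{b'}{b^2\gamma}-\frac{b''}b.
\]

Let $Z$ be the vector field of the equation $\dot z=z^3$. It is conformal, so $\RZ(v,v)=K|v|^2$ with $K=\kappa-3\operatorname{Re}z^2-Z\log\lambda$. Let $V$ be smooth, positive and radial, with $V=1/b(\rho)$ for $\rho\ge1$. For $\rho>1$ we have $Z\rho=b\cos2\theta$ and
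\[
K=L\log V=\kappa-b'(\rho)\cos2\theta.
\]
Hence $K\le Ck(\rho)$ on $M$. Moreover $(L-pK)V^p=p^2(b'/b)^2V^p\le p^2V^p$ for $\rho>1$. By \eqref{super},
\begin{equation}\label{Vp}
P^{pK}_tV^p\le C_pV^p,\qquad t\le1.
\end{equation}

(b) \emph{Non-explosion.} Let $L^*$ be the formal adjoint of $L$ for the Riemannian volume, and let $m=V^2$. For $\rho>1$ the measure $m\,d{\rm vol}$ has Lebesgue density $|z|^{-6}$. The field $|z|^{-6}z^3=\bar z^{-3}$ is divergence free. So in this region
\[
L^*m=\Delta m=\big(2\kappa+4(b'/b)^2\big)m.
\]
Thus $L^*m\le C_1m$ on $M$ for some $C_1>0$.

Let $\chi_n=\chi(\rho-n)$, where $\chi$ is smooth and decreases from $1$ to $0$ on $[0,1]$. Since $\Delta\rho$ and $|\nabla\log m|$ are bounded and $|Z|=b$ for $\rho>1$,
\[
L^*(\chi_nm)\le C_1\chi_nm+C\,b\,m\,1_{\{n\le\rho\le n+1\}}.
\]
The last term has integral at most $C\int_n^{n+1}(h/b)\,d\rho\le C\gamma(n)$. The function $\phi(z)=\E^ze^{-(C_1+1)\zeta}$ takes values in $[0,1]$ and solves $L\phi=(C_1+1)\phi$. Integrating this equation against $\chi_nm$ gives $\int\phi\chi_nm\,d{\rm vol}\le C\gamma(n)\to0$. Hence $\phi=0$ and $\zeta=\infty$.

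(c) \emph{Failure of the inequalities.} Put $\xi=1/(2z^2)$. For $\rho>1$,
\[
|\xi|=\gamma(\rho),\qquad L\xi=-1,\qquad|\nabla\operatorname{Re}\xi|=|\nabla\operatorname{Im}\xi|=V\le|\xi|.
\]
For small $\eps>0$ let $t=2\eps$, and start $X$ at the real point $x>0$ with $\xi(x)=\eps$. Let $S$ be the first time at which $|\xi(X)|=2\eps$. Up to time $t\wedge S$ we have $\xi(X_r)=\eps-r+N_r$. The real and imaginary parts of $N$ are martingales with quadratic variation at most $16\eps^3$. So $|N|<\eps/4$ on $[0,t\wedge S]$, except on an event of probability at most $4e^{-c/\eps}$. Off that event, $S>t$ and $|\xi(X_t)+\eps|<\eps/4$. In particular,
\begin{equation}\label{PV}
P_uV^2(x)\le C\eps^2,\qquad u\le t.
\end{equation}

The compact set $\{|\xi+\eps|\le\eps/2\}$ does not meet the real axis. Let $\varphi$ be smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, and set
\[
f=\operatorname{sgn}(\operatorname{Im}z)\,\varphi\big(|\xi+\eps|/\eps\big)\in C_0^\infty(M).
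\]
The law of $X$ is invariant under complex conjugation, so $P_tf(x)=0$. Hence
\begin{equation}\label{var}
\Var_{0,t}(f)(x)\ge1-4e^{-c/\eps}.
\end{equation}

On the other hand, $|\nabla f|\le CV/\eps$. By \eqref{Vp} and \eqref{PV}, the right side of \eqref{poi} at $x$ is at most
\[
C\eps^{-2}\int_0^tP_uV^2(x)\,du\le C\eps.
\]
This contradicts \eqref{var} for small $\eps$, so (iii) fails for every $p$.

If (ii) held for some $p$, then \eqref{Vp} would give $|\nabla P_rf|\le CV/\eps$ for all $r\le t$. By \eqref{ent} with $q=2$ and \eqref{PV}, we would get $\Var_{0,t}(f)(x)\le C\eps$. This again contradicts \eqref{var}.

(d) \emph{Higher dimensions.} On $\mathbb C\times\mathbb T^{d-2}$, with $\mathbb T^{d-2}$ a flat torus, take
\[
\tilde g=g+V^{-2}g_{\mathbb T},\qquad\tilde Z=Z+(d-2)\nabla\log V.
\]
The generator is $L+V^2\Delta_{\mathbb T}$, so the first component of the diffusion is the process above. For $\rho>1$ the sectional curvatures of the coordinate planes are $\kappa$, $-b''/b$, $-h'b'/(hb)$ and $-(b'/b)^2$, so the Ricci tensor is bounded. The Hessian of $\log V$ is bounded as well. Finally, the Lie derivative of $\tilde g$ along $Z$ is $2(Z\log b)\tilde g$ for $\rho>1$. Thus \eqref{CV} holds with $K-C$ in place of $K$. This changes only the constant in \eqref{Vp}, so (c) applies unchanged.
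\end{proof}

\begin{remark}
With $b(v)=v^3$, and $\{\rho>3\}$ in place of $\{\rho>1\}$, steps (a)--(c) apply to $\lambda\equiv1$. So (ii) and (iii) already fail in the Euclidean plane for the non-explosive operator
\[
L=\Delta+(x^3-3xy^2)\,\partial_x+(3x^2y-y^3)\,\partial_y,
\]
whose curvature is exactly $K=3(y^2-x^2)$.
\end{remark}

\subsection{An evolving metric without drift}

We first construct a periodic profile that reaches zero at a controlled rate.

\begin{lemma}\label{profile}
Let $k$ be as in Theorem \ref{sharp}. There is a smooth $1$-periodic function $\beta:\mathbb R\to[0,1]$, not identically zero, that vanishes on $[0,1/2]$ and satisfies
\[
\sup\{|\beta'(r)|:\beta(r)\le a\}=o\big(a\,k(a^{-1/4})\big)\qquad\text{as }a\downarrow0.
\]
\end{lemma}

\begin{proof}
The series $\sum_{j\ge0}1/k(2^{j/4})$ converges. Choose a summable sequence $l_j\ge(j+1)^{-2}$ with $l_jk(2^{j/4})\to\infty$. Replacing $l_j$ by $\sum_{i\le j}2^{i-j}l_i$, we may assume that $2^{-j}/l_j$ is non-increasing.

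Divide $(1/2,3/4]$, from right to left, into intervals $I_0,I_1,\dots$ of lengths proportional to $l_j$. On $I_j$ let $\beta$ increase from $2^{-j-1}$ to $2^{-j}$, as an affine copy of a fixed smooth step that is constant near both ends. Reflect about $3/4$, put $\beta=0$ on $[0,1/2]$, and extend periodically. On $I_j$ we have $|\beta^{(n)}|\le C_n2^{-j}l_j^{-n}$, which tends to $0$ as $j\to\infty$. So $\beta$ is smooth.

If $2^{-i-1}<a\le2^{-i}$ and $\beta(r)\le a$, then $|\beta'(r)|\le C2^{-i}/l_i\le Ca/l_i$. Finally $1/l_i=o(k(2^{i/4}))$ and $2^i\le1/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
(a) \emph{The metrics.} On $M=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, with base point $(0,0)$, take $Z=0$ and
\[
g_t=\psi^{-2}(dy^2+d\theta^2),\qquad\psi=e^{2y}\eta(t,y).
\]
Primes on $\eta$ denote derivatives in $y$. We have $\Delta_t=\psi^2(\partial_y^2+\partial_\theta^2)$ and $\RZ_t=Kg_t$, where
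\begin{equation}\label{K2}
K=(\partial_t+\Delta_t)\log\eta=\frac{\partial_t\eta}\eta+e^{4y}\big(\eta\eta''-(\eta')^2\big).
\end{equation}
The $y$-component $Y$ of the diffusion is a continuous local martingale up to $\zeta$. It therefore cannot tend to $+\infty$ or to $-\infty$, and there is no explosion.

Let $y_n=e^{n^2}$ and $J_n=[y_n,y_{n+1}]$. Fix $\chi_0,\chi_1\in C_0^\infty((0,1))$ with values in $[0,1]$ and disjoint supports, each equal to $1$ on some interval. Put
\[
\chi_{n,i}(y)=\chi_i\Big(\frac{\log y-n^2}{2n+1}\Big).
\]
Choose $n_0$ so that, for $n\ge n_0$, each $\chi_{n,i}$ equals $1$ on an interval of length $1$ and vanishes within distance $1$ of the ends of $J_n$. Let $\eta=1$ for $y\le y_{n_0}$. On $J_n$, $n\ge n_0$, let
\[
\eta(t,y)=1-(1-\delta_n)\sum_{i=0,1}\chi_{n,i}(y)\big(1-\beta(\omega_nt+i/2)\big).
\]
The frequencies $\omega_n$ are chosen in (b), and then the numbers $\delta_n\in(0,1)$ in (c). Let a bar denote the mean over one period in $t$. On $J_n$,
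\begin{equation}\label{eta}
\delta_n\le\eta\le1,\qquad y|\eta'|\le C/n,\qquad\overline{\eta^2}\ge c.
\end{equation}
The last bound holds because $\eta\ge\beta(\omega_nt+i/2)$ on the support of $\chi_{n,i}$.

(b) \emph{Averaging.} Introduce the operators
\[
\mathcal A_p=e^{4y}\big(\eta^2\partial_y^2+2p\eta\eta'\partial_y+p^2(\eta')^2\big),\qquad\mathcal B=\psi^2(\partial_y^2-1).
\]
For $U=U(t,y)$, formula \eqref{K2} gives
\begin{equation}\label{conj}
(\partial_t+\Delta_t-pK)(\eta^pU)=\eta^p(\partial_t+\mathcal A_p)U.
\end{equation}
By \eqref{eta}, for each $p$ and all large $n$ we have on $J_n$
\[
\overline{\mathcal A_p\sqrt y}\le e^{4y}y^{-3/2}\big(-c+Cp^2/n\big)\le-1,\qquad\overline{\mathcal Be^{-2y}}=3e^{2y}\,\overline{\eta^2}\ge2.
\]

Let $(\mathcal D,F)$ be either $(\mathcal A_p,\sqrt y)$ or $(\mathcal B,e^{-2y})$. On $J_n$ the operator $\mathcal D$ is a $1$-periodic function $\mathcal D(r)$ of $r=\omega_nt$. The corrector
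\[
F_1(r,y)=\int_0^r\big(\overline{\mathcal DF}-\mathcal D(r')F\big)(y)\,dr'
\]
is periodic in $r$ and vanishes near the ends of $J_n$. It is bounded, with its first two $y$-derivatives, uniformly in $\delta_n\in(0,1)$ and $p\in[1,n]$. The function $\tilde F=F+\omega_n^{-1}F_1(\omega_nt,y)$ satisfies
\[
(\partial_t+\mathcal D)\tilde F=\overline{\mathcal DF}+\omega_n^{-1}\mathcal DF_1.
\]
Choose $\omega_n$ so large that $|F_1|\le\omega_nF/2$ and $|\mathcal DF_1|\le\omega_n$ on $J_n$, in both cases and for all these $\delta_n$ and $p$.

For each $p\ge1$ we thus obtain $y_*\ge\log8$ and smooth functions $U,H$ on $\{t\ge0,\ y\ge y_*\}$ with
\begin{align}
\tfrac12\sqrt y\le U&\le2\sqrt y,&(\partial_t+\mathcal A_p)U&\le0,\label{U}\\
0\le H&\le2e^{-2y},&(\partial_t+\mathcal B)H&\ge1.\label{H}
\end{align}

(c) \emph{Completeness and the bound on $K$.} In this step the constants $a_n$, $c_n$, $C_n$, $C_n'$ do not depend on $t$ or on the sequence $(\delta_j)$.

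The restriction of $\eta(t,\cdot)$ to $J_n$, extended by $1$, is non-negative with $|\eta''|\le C_n$. Hence $(\eta')^2\le2C_n\eta$. If $y\in J_n$ and $\eta(t,y)<1$, it follows that $\eta(t,\cdot)\le C_n\eta(t,y)$ on $[y-\sqrt{\eta(t,y)},y]$. Every curve from the base point to $(y,\theta)$ crosses this strip, so
\[
\rho_t\ge c_n\eta^{-1/2}
\]
at such points. By \eqref{K2} and Lemma \ref{profile}, on $J_n$ we have
\[
K\le\omega_n\cdot o\big(k(\eta^{-1/4})\big)+C_n\qquad\text{as }\eta\to0.
\]
Since $k$ is unbounded, there is $a_n\in(0,1)$ such that $K\le k(\eta^{-1/4})\le k(\rho_t)$ at the points of $J_n$ where $\eta\le a_n$. At the remaining points of $J_n$, $K$ is at most a constant $C_n'$.

Choose $R_n\ge1$ with $k(R_n)\ge C_n'$, and put $\delta_n=e^{-2y_{n+1}}/R_{n+1}$. At every time one of the numbers $\beta(\omega_nt)$, $\beta(\omega_nt+1/2)$ vanishes. So $\eta=\delta_n$ on some unit interval in $J_n$, and every curve crossing $J_n$ has $g_t$-length at least $R_{n+1}$. The end $y\to-\infty$ is the infinite end of a flat cone. Therefore every $g_t$ is complete.

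Moreover, $\rho_t\ge R_n$ on $J_n$ for $n>n_0$, so $K\le k(\rho_t)$ there. On the rest of $M$ the function $K$ is bounded. Thus $K_t\le Ck(\rho_t)$ everywhere.

(d) \emph{Failure of {\rm(ii)}.} Let $f=\varphi(y)\cos\theta$, where $\varphi\in C_0^\infty(\mathbb R)$ is non-negative and not identically zero. Extend $\eta^pU$ to a smooth positive function on $[0,1]\times M$ that is constant for $y\le0$. By \eqref{conj} and \eqref{U}, the estimate \eqref{super} applies to it. Since $f$ has compact support,
\begin{equation}\label{upper}
\big(P^{pK}_{0,1}|\nabla f|^p\big)^{1/p}\le C\,\eta(0,y)\,y^{1/(2p)},\qquad y\ge y_*.
\end{equation}

Given $Y$, the increment of the angle is Gaussian with variance $2\int\psi^2$. So $P_{s,1}f=w(s,y)\cos\theta$, where
\[
w(s,y)=\E^{(s,y)}\Big\{\varphi(Y_1)\,e^{-\int_s^1\psi^2(r,Y_r)dr}\Big\}.
\]
This function is positive for $s<1$ and solves $(\partial_s+\mathcal B)w=0$.

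Put $G=(\frac12-s)e^{-y}+H$ on $[0,1]\times[y_*,\infty)$. Since $\mathcal Be^{-y}=0$, \eqref{H} gives $(\partial_s+\mathcal B)G\ge0$. It also shows that $G\le0$ for $s\ge3/4$, and that $G\to0$ uniformly as $y\to\infty$. Hence for a small $c>0$ we have $cG\le w$ on $\{s=1\}$ and on $\{y=y_*\}$. By the maximum principle, $cG\le w$ throughout. In particular $w(0,y)\ge\frac c2e^{-y}$, and so
\[
|\nabla^0P_{0,1}f|_0(y,\pi/2)=\psi(0,y)\,w(0,y)\ge\tfrac c2\,\eta(0,y)\,e^y,\qquad y\ge y_*.
\]
For large $y$ this exceeds the bound \eqref{upper}. Thus (ii) fails for every $p\ge1$.
\end{proof}

\end{document}
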